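\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
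\DeclareMathOperator{\PSL}{PSL}

\setlist[enumerate,1]{label=(\roman*),ref=(\roman*),leftmargin=2.8em,itemsep=.35em}
\numberwithin{equation}{section}

\title[Algebraic Weil--Petersson geodesics]{Classification of algebraic Weil--Petersson\\
geodesics in one-dimensional moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the common geodesics of the Teichm\"uller and
Weil--Petersson metrics on $\M_{1,1}$ and $\M_{0,4}$. They are exactly
the fixed lines of orientation-reversing mapping classes. In particular,
no pseudo-Anosov class of these surfaces has the same axis for both
metrics. We also prove that every other Weil--Petersson geodesic is
transcendental, both in the upper half-plane and in moduli space.

The proof extends the Weil--Petersson metric holomorphically to
quasi-Fuchsian space and computes its limit under iterated Dehn twists.
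In arbitrary genus, we show that a Teichm\"uller curve contains only
finitely many common geodesics.
\end{abstract}
\maketitle

\section{Introduction}

Two points of the Teichm\"uller space $\T_{g,n}$ are joined by a unique
Teichm\"uller geodesic and by a unique Weil--Petersson (WP) geodesic.
The first is an explicit affine deformation of a flat surface. The second
solves a differential equation whose coefficients depend on the
uniformization of the varying surface. A basic question in comparing the
two metrics is when these paths are the same.

The coarse comparison is well developed. Brock, Masur and Minsky proved
that a WP geodesic which stays in the thick part fellow-travels a
Teichm\"uller geodesic \cite{BMM}. Exact coincidence has been studied for
complex subvarieties. Serv\'an proved that WP totally geodesic
subvarieties of $\M_{g,n}$ are locally rigid \cite{Servan}, and they are
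now known to be Teichm\"uller totally geodesic as well; see Hu, Li, Zhang
and Zuo \cite{HLZZ} and the references there. These results do not decide
whether an individual real geodesic is common to the two metrics.

Common geodesics do arise from symmetry, since a line fixed by a finite
group of extended mapping classes, and equal to its whole fixed set, is
a geodesic for both metrics. For the once-punctured torus, Brock and
Bromberg use such a line to estimate WP lengths \cite{BB}. To our
knowledge it has not been determined, even for this surface, whether
there are further common geodesics, or whether the two axes of a
pseudo-Anosov class can coincide.

We answer both questions for the moduli spaces of complex dimension one.
Identify $\T_{1,1}$ with the upper half-plane $\HH$. Then Teichm\"uller
geodesics are hyperbolic geodesics, and the modular function $j$
identifies the coarse space of $\M_{1,1}$ with $\C$. A \textbf{mirror} is
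the fixed line of a reflection $\tau\mapsto\gamma\bar\tau$, where
$\gamma\in\GL_2(\Z)$ and $\det\gamma=-1$. Up to $\SL_2(\Z)$ there are two
mirrors, $\re\tau=0$ and $\re\tau=1/2$. They parametrize the rectangular
and the rhombic tori.

\begin{maintheorem}\label{thm:main}
Let $c\subset\T_{1,1}=\HH$ be a WP geodesic segment of positive length.
The following are equivalent:
\begin{enumerate}
\item\label{it:teich} $c$ lies in a Teichm\"uller geodesic.
\item\label{it:tau} $c$ lies in a real algebraic curve in $\C$.
\item\label{it:j} $j(c)$ lies in a real algebraic curve in $\C$.
\item\label{it:mirror} $c$ lies in a mirror.
\end{enumerate}
\end{maintheorem}

The theorem also holds for $\T_{0,4}$. Indeed, the once-punctured torus
and the four-punctured sphere both cover the orbifold of signature
$(2,2,2,\infty)$, and the resulting isomorphism $\T_{1,1}\simeq\T_{0,4}$
multiplies the WP metric by a constant.

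Every pseudo-Anosov class has a WP axis \cite{DW}, whereas every mirror
runs from a cusp to a cusp. Hence Theorem~\ref{thm:main} has the
following consequence.

\begin{corollary}
The Teichm\"uller axis and the WP axis of a pseudo-Anosov class of the
once-punctured torus or the four-punctured sphere have no segment in
common. No closed WP geodesic in $\M_{1,1}$ or $\M_{0,4}$ lies in a real
algebraic curve.
\end{corollary}

By comparison, every closed Teichm\"uller geodesic in $\M_{1,1}$ lies in
a real algebraic curve, because $j$ and $\bar\jmath$ satisfy a modular
equation along it.

The first step of the proof works in every genus. A
\textbf{Teichm\"uller curve} is a quotient $\Gamma\backslash\HH$ of
finite area, where $\HH\subset\T_{g,n}$ is a Teichm\"uller disk and
$\Gamma\subset\PSL_2(\R)$ is the image of its stabilizer. We call a
complete Teichm\"uller geodesic \textbf{common} if it contains a segment
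that is a WP geodesic up to reparametrization.

\begin{maintheorem}\label{thm:finite}
A Teichm\"uller curve in $\M_{g,n}$ contains only finitely many common
geodesics. Each of them is closed or tends to a cusp in both directions.
\end{maintheorem}

This is all we prove when $\dim\M_{g,n}\geq2$. We do not classify the
common geodesics in those moduli spaces.

The main work in dimension one is to identify the finitely many
geodesics left by Theorem~\ref{thm:finite}. Let $\LL$ be the lower
half-plane. The WP metric has the form $h(\tau,\bar\tau)|d\tau|^2$, where
$h$ is holomorphic and nowhere zero on the quasi-Fuchsian space
$\HH\times\LL$. This extension is known; see Loustau and Sanders
\cite{LS}. Although a closed geodesic stays away from the cusps, its
complexification approaches them. We compute the behaviour of $h$ there.

\begin{maintheorem}\label{thm:limit}
There are a half-plane $U=\{\im\zeta>t_0\}$ and a holomorphic function
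$N$ on $U$, with
\begin{equation}\label{eq:N}
 N(\zeta)=-\pi i\,e^{2\pi i\zeta}+O(e^{-4\pi\im\zeta})
 \qquad(\im\zeta\to\infty),
\end{equation}
such that the following hold as the integers $p,p'$ tend to $+\infty$.
\begin{enumerate}
\item\label{it:one} Locally uniformly on $U\times\LL$,
\[
 (\partial_\tau\log h)(\zeta+p,\sigma)\longrightarrow N(\zeta).
\]
\item\label{it:two} Let $\gamma\in\GL_2(\Z)$ satisfy $\det\gamma=-1$ and
$\gamma\infty\ne\infty$. Let $h_{p,p'}\,d\zeta\,d\eta$ be the pullback of
$h\,d\tau\,d\sigma$ by
$(\zeta,\eta)\mapsto(\zeta+p,\gamma(\eta+p'))$. Then, locally uniformly
on $U\times U$,
\[
 d\log h_{p,p'}\longrightarrow N(\zeta)\,d\zeta+N(\eta)\,d\eta.
\]
\end{enumerate}
\end{maintheorem}

Thus the rescaled metric becomes flat after twisting. The nonzero first
Fourier coefficient in \eqref{eq:N} shows that the limit still records
the width of each cusp. A common geodesic must match the widths at two
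cusps, and this forces its reflection to be integral.

Section~\ref{sec:finite} proves Theorem~\ref{thm:finite}.
Section~\ref{sec:extension} expresses $h$ in terms of trace coordinates
and of the accessory parameter of Lam\'e's equation. In
Section~\ref{sec:limit} we combine these two expressions to prove
Theorem~\ref{thm:limit}. Section~\ref{sec:classification} deduces
Theorem~\ref{thm:main}.

\section{Finiteness on a Teichm\"uller curve}\label{sec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Write the restriction of the WP metric to the Teichm\"uller disk as
$e^{2F}$ times the hyperbolic metric. The function $F$ is real analytic
and $\Gamma$-invariant. The curve has a cusp \cite{Veech}. In a local
parameter $t$ there, the WP metric is
$O\bigl(|t|^{-2}\,\lvert\log|t|\rvert^{-3}\bigr)|dt|^2$ \cite{Masur}.
Hence $F\to-\infty$ at the cusp, and $F$ is not constant.

Let $\mathcal G$ be the set of hyperbolic geodesics along which the
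normal derivative of $F$ vanishes identically. It is a closed
$\Gamma$-invariant subset of the two-dimensional space of geodesics. A WP
geodesic segment in the disk is also a geodesic of the restricted metric.
By the formula for geodesic curvature under a conformal change, and by
analyticity, every common geodesic belongs to $\mathcal G$.

\emph{The set $\mathcal G$ contains no arc.}
Along a nonconstant arc of geodesics, one of the endpoints sweeps out an
interval of $\partial\HH$. By ergodicity of the geodesic flow, for almost
every point of $\partial\HH$ all geodesics ending there have dense
$\Gamma$-orbits. An arc in $\mathcal G$ would therefore force
$\mathcal G$ to contain every geodesic. Then $dF=0$, a contradiction.

\emph{The set $\mathcal G$ is discrete.}
Suppose that distinct members of $\mathcal G$ converge to $c_0$. Near
$c_0$, the set $\mathcal G$ is the common zero set of a family of real
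analytic functions, namely the normal derivatives of $F$ at the various
times. By the previous step one of these functions is not identically
zero. Its zero set near $c_0$ is a finite union of analytically
parametrized branches, and one branch contains infinitely many terms of
our sequence. Every function in the family then vanishes on that branch.
This gives an arc in $\mathcal G$, which is impossible.

\emph{Conclusion.}
Choose a compact set $K\subset\HH$ whose image contains the complement of
disjoint cusp neighborhoods. Every geodesic has a translate meeting $K$,
and only finitely many members of $\mathcal G$ meet $K$. Hence
$\Gamma\backslash\mathcal G$ is finite. If an end of $c_0\in\mathcal G$
does not tend to a cusp, then $\gamma c_0$ meets $K$ for infinitely many
$\gamma\in\Gamma$. So $c_0$ has infinite stabilizer, and its image is a
closed geodesic.
\end{proof}

\begin{corollary}\label{cor:rational}
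A common geodesic in $\T_{1,1}$ is given by an equation
$\bar\tau=R\tau$, where $R\in\GL_2(\Q)$ and $\det R<0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:finite}, its endpoints are two cusps or the fixed
points of a hyperbolic element of $\SL_2(\Z)$. In both cases they are the
roots in $\R\cup\{\infty\}$ of an integral form $A\tau^2+B\tau+C$ with
$B^2>4AC$. The geodesic is
$2A|\tau|^2+B(\tau+\bar\tau)+2C=0$, so we may take
$R=\left(\begin{smallmatrix}-B&-2C\\2A&B\end{smallmatrix}\right)$.
\end{proof}

\section{The holomorphic extension of the WP metric}\label{sec:extension}

\subsection{Quasi-Fuchsian space}
For $\tau\in\HH$, let $X_\tau$ be the torus $\C/(\Z+\tau\Z)$ punctured at
the origin. It is marked by generators $a,b$ of its fundamental group
corresponding to $1,\tau$. The traces $x,y,z$ of $a,b,ab$ identify the
characters in $\SL_2(\C)$ whose commutator is parabolic of trace $-2$
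with the smooth surface
\[
 \X=\{(x,y,z)\in\C^3\setminus\{0\}:x^2+y^2+z^2=xyz\}.
\]
It carries the nowhere vanishing holomorphic two-form
\[
 \Omega=\frac{dx\wedge dy}{xy-2z}.
\]
For $\xi\in\Q\cup\{\infty\}$, let $x_\xi$ be the trace of the simple
closed curve that is pinched at $\xi$. Thus $x_\infty=x$.

Simultaneous uniformization \cite{Bers} gives a holomorphic open
embedding
\[
 \rho:\HH\times\LL\longrightarrow\X .
\]
The two components of the domain of discontinuity of $\rho(\tau,\sigma)$
uniformize $X_\tau$ and the complex conjugate of $X_{\bar\sigma}$. We
choose the lift to $\SL_2(\C)$ for which every $x_\xi$ is greater than
$2$ on the Fuchsian locus $\sigma=\bar\tau$. The extended mapping class
group acts on $\HH\times\LL$ by
\begin{equation}\label{eq:action}
 \gamma\cdot(\tau,\sigma)=
 \begin{cases}
 (\gamma\tau,\gamma\sigma),&\det\gamma=1,\\
 (\gamma\sigma,\gamma\tau),&\det\gamma=-1,
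 \end{cases}
 \qquad\gamma\in\GL_2(\Z),
\end{equation}
and
$x_{\gamma\xi}\bigl(\rho(\gamma\cdot(\tau,\sigma))\bigr)
=x_\xi(\rho(\tau,\sigma))$.

We use three known results.
\begin{enumerate}[label=(F\arabic*),ref=(F\arabic*)]
\item\label{F:wolpert} On the Fuchsian locus, the WP K\"ahler form is a
nonzero constant multiple of $\Omega$ (Wolpert \cite{Wolpert}).
\item\label{F:minsky} The map $\rho$ extends to a continuous injection of
$(\overline\HH\times\overline\LL)\setminus\Delta$ into $\X$. Here the
closures are taken in the Riemann sphere, and $\Delta$ is the diagonal of
the circle $\R\cup\{\infty\}$ (Minsky \cite[Theorem~B]{Minsky}).
\item\label{F:trace} If $\xi\ne\xi'$ lie in $\Q\cup\{\infty\}$, then
$x_\xi$ and $x_{\xi'}$ are local coordinates on $\X$ at the maximal cusp
$\rho(\xi,\xi')$. This is a case of the theorem of Choi and Series
\cite{CS} that the traces of a maximal system of bending or parabolic
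curves are local parameters; see also Miyachi \cite{Miyachi}.
\end{enumerate}
Minsky works in $\PSL_2(\C)$. His statement lifts to $\X$ because the
sign changes of two of the three coordinates act freely on $\X$.

\begin{definition}[Complexified WP metric]
Let $h$ be the holomorphic function on $\HH\times\LL$ determined by
\begin{equation}\label{eq:h}
 h\,d\tau\wedge d\sigma=C_0\,\rho^*\Omega .
\end{equation}
The constant $C_0\ne0$ is chosen, using \ref{F:wolpert}, so that
$h(\tau,\bar\tau)|d\tau|^2$ is the WP metric.
\end{definition}

The function $h$ has no zeros, since $\rho$ is an open embedding. The
symmetric tensor $h\,d\tau\,d\sigma$ is invariant under \eqref{eq:action},
because its restriction to the Fuchsian locus is.

\subsection{The accessory parameter}
Let $v$ be the flat coordinate on $X_\tau$. The component of the domain
of discontinuity that uniformizes $X_\tau$ defines a projective structure
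with univalent developing map. Its Schwarzian derivative with respect to
$v$ is an elliptic function whose only pole has leading term
$\frac12v^{-2}$. It therefore equals $\frac12\wp(v)$ plus a constant;
compare \cite{KRV}. Put
\[
 q=e^{2\pi i\tau},\qquad w=e^{2\pi iv},\qquad D=w\frac{d}{dw},\qquad
 P(w,q)=\sum_{k\in\Z}\frac{q^kw}{(1-q^kw)^2}.
\]
Since $\wp-(2\pi i)^2P$ is independent of $v$, the Schwarzian is
$2(2\pi i)^2(\frac14P-E)$ for a number $E=E(\tau,\sigma)$, which is
holomorphic in $(\tau,\sigma)$. The developing map is a ratio of two
solutions of Lam\'e's equation
\begin{equation}\label{eq:lame}
 D^2\psi+\tfrac14P(w,q)\psi=E\psi .
\end{equation}

For every $E\in\C$, both exponents of \eqref{eq:lame} at the puncture
equal $1/2$. Its monodromy therefore defines a holomorphic map
$\hol:\HH\times\C\to\X$. After a fixed change of lift, if necessary,
\begin{equation}\label{eq:rho-hol}
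 \rho(\tau,\sigma)=\hol(\tau,E(\tau,\sigma)).
\end{equation}
The second assertion below is the punctured torus version of Kawai's
theorem \cite{Kawai}.

\begin{lemma}\label{lem:accessory}
There are nonzero constants $C_1,C_2$ such that:
\begin{enumerate}
\item\label{it:hE} $h=C_1\,\partial_\sigma E$ on $\HH\times\LL$.
\item\label{it:symp} $\hol^*\Omega=C_2\,dE\wedge d\tau$ on $\HH\times\C$.
\item\label{it:koebe} If $\gamma$ is a M\"obius map from $\HH$ onto $\LL$
and $\tilde h(\tau,\eta)=h(\tau,\gamma\eta)\gamma'(\eta)$, then
$|\partial_\eta\log\tilde h|\leq3/\im\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a constant factor, the map
$\sigma\mapsto(E(\tau,\sigma)-E(\tau,\bar\tau))\,dv^2$ is the Bers
embedding into the quadratic differentials on $X_\tau$. By the standard
formula for its derivative at the Fuchsian point, it sends
$\partial_\sigma$ to a universal nonzero multiple of the WP dual of
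$\partial_\tau$; see \cite{McMullen}. The vector $\partial_\tau$ is
represented by the constant Beltrami coefficient $i/(2\im\tau)$, so its
pairing with $dv^2$ is a nonzero constant independent of $\tau$. Pairing
with $\partial_\tau$ now gives \ref{it:hE} on the Fuchsian locus. It
holds everywhere by analytic continuation.

By \ref{it:hE}, \eqref{eq:h} and \eqref{eq:rho-hol}, the identity in
\ref{it:symp} holds on the open set of pairs $(\tau,E(\tau,\sigma))$,
and hence on $\HH\times\C$.

Finally, $\eta\mapsto E(\tau,\gamma\eta)$ is injective by
\eqref{eq:rho-hol}, and its derivative is $\tilde h/C_1$. A univalent
function $f$ on $\HH$ satisfies Koebe's inequality
$|f''/f'|\leq3/\im\eta$. This proves \ref{it:koebe}.
\end{proof}

\subsection{The complexified geodesic equation}
A WP geodesic segment $c$ is a regular real analytic arc. Its
\textbf{Schwarz function} is the holomorphic function $\varphi$, defined
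near $c$, with $\varphi(\tau)=\bar\tau$ on $c$. Along $c$, with
$\sigma=\bar\tau$, the geodesic equation and its conjugate read
\[
 \ddot\tau+(\partial_\tau\log h)\dot\tau^2=0,\qquad
 \ddot\sigma+(\partial_\sigma\log h)\dot\sigma^2=0 .
\]
Substituting $\sigma=\varphi(\tau)$ gives
\begin{equation}\label{eq:geodesic}
 \frac{\varphi''}{\varphi'}
 =(\partial_\tau\log h)(\tau,\varphi)
  -\varphi'\,(\partial_\sigma\log h)(\tau,\varphi).
\end{equation}
This identity persists under any analytic continuation of $\varphi$ whose
graph stays in $\HH\times\LL$. It says that the graph is an
unparametrized geodesic of $h\,d\tau\,d\sigma$. It is therefore preserved
by \eqref{eq:action}, and it keeps its form under separate changes of the
two coordinates.

\begin{lemma}\label{lem:regular}
Let $s\mapsto(\tau(s),\sigma(s))$ be a holomorphic map from a disk
centered at $0$ to $\HH\times\LL$, with both components nonconstant.
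Suppose that on some open subset it parametrizes the graph of a solution
of \eqref{eq:geodesic}. Then $\sigma(s)=\varphi(\tau(s))$ near $s=0$, for
a solution $\varphi$ that is holomorphic at $\tau(0)$.
\end{lemma}

\begin{proof}
The meromorphic function $S=d\sigma/d\tau$ satisfies
\[
 dS/S=(\partial_\tau\log h)\,d\tau-(\partial_\sigma\log h)\,d\sigma
\]
on the whole disk. The right-hand side is holomorphic, so $S$ has no
zeros or poles. Thus $(\tau,\sigma,S)$ is a holomorphic curve tangent to
the nowhere vanishing vector field
\[
 \partial_\tau+S\,\partial_\sigma
 +S(\partial_\tau\log h-S\,\partial_\sigma\log h)\,\partial_S .
\]
Near $s=0$ it lies in a single integral curve, and this integral curve is
a graph over $\tau$.
\end{proof}

\section{The flat limit under Dehn twists}\label{sec:limit}

We now twist the surface $X_\tau$ many times while keeping its conformal
type fixed. Such sequences were studied by Kerckhoff and Thurston
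\cite{KT}, and Minsky's pivot theorem \cite{Minsky} estimates the complex
length of the twisting curve along them. We need the exact limit of the
differential of its trace, which we obtain from \eqref{eq:lame}.

\subsection{The accessory parameter near the cusp}
For $x$ near $2$, write
\[
 x=2\cos2\pi\nu,\qquad u=\nu^2,
\]
with $\nu$ near $0$. Then $u$ is a holomorphic function of $x$, and
$dx/du=-4\pi^2$ at $u=0$. The expansion in the next lemma is the usual
perturbation series for the Floquet eigenvalue of Lam\'e's equation.

\begin{lemma}\label{lem:floquet}
There are $t_0>0$ and a holomorphic function $\E(q,u)$, defined on a
bidisk about the origin, with the following properties.
\begin{enumerate}
\item\label{it:E1} If $\im\tau>t_0$, the first coordinate of
$\hol(\tau,\E(q,\nu^2))$ is $2\cos2\pi\nu$.
\item\label{it:E2} If $\im\tau>t_0$ and $\sigma\in\LL$, then $u$ is
defined at $\rho(\tau,\sigma)$ and $E(\tau,\sigma)=\E(q,u)$. Moreover,
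$u\to0$ uniformly as $\im\tau\to\infty$.
\item\label{it:E3} We have
\[
 \E(q,u)=u-\frac{q}{8(1-4u)}+O(q^2).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The size of $E$.}
The disk of radius $\frac12\im\tau$ about $v=\tau/2$ misses the lattice,
so a branch of the developing map is univalent on it. By the
Kraus--Nehari inequality, the Schwarzian at its center has absolute value
at most $24/(\im\tau)^2$. Since $P=O(|q|^{1/2})$ at that point,
\begin{equation}\label{eq:Esmall}
 E(\tau,\sigma)\longrightarrow0
 \quad\text{uniformly as }\im\tau\to\infty .
\end{equation}

\emph{The implicit function.}
The curve $a$ is represented by the circle $|w|=1/2$. On this circle the
coefficients of \eqref{eq:lame} are holomorphic for $|q|<1/4$. Hence the
first coordinate of $\hol$ is a holomorphic function $x(q,E)$, also at
$q=0$. When $q=0$, the point $w=0$ is a regular singular point with
exponents $\pm\sqrt E$, so
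\[
 x(0,E)=\pm2\cos\bigl(2\pi\sqrt E\bigr),
\]
where the sign accounts for the choice of lift. It is positive, by
\eqref{eq:Esmall} and because $x>2$ on the Fuchsian locus. The implicit
function theorem now gives $\E$, with $\E(0,u)=u$. Together with
\eqref{eq:Esmall}, this proves \ref{it:E1} and \ref{it:E2}.

\emph{The first coefficient.}
Fix a small $\nu\ne0$. We have
\[
 P(w,0)=w+O(w^2),\qquad \partial_qP(w,0)=w+w^{-1}.
\]
For $q=0$ and $E=\nu^2$, the Frobenius solutions are
\[
 \psi_{\pm}=w^{\pm\nu}
 \Bigl(1-\frac{w}{4(1\pm2\nu)}+O(w^2)\Bigr).
\]
The multipliers $e^{\pm2\pi i\nu}$ are distinct. Hence $\psi_+$ deforms
holomorphically in $q$, near the circle, to a solution with
$E=\E(q,\nu^2)$ and the same multiplier. Differentiating \eqref{eq:lame}
at $q=0$ gives
\[
 \bigl(D^2+\tfrac14P(w,0)-\nu^2\bigr)\dot\psi
 =\bigl(\partial_q\E-\tfrac14(w+w^{-1})\bigr)\psi_+ .
\]
Multiply by $\psi_-$ and integrate against $dw/w$ around the circle. The
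left-hand side contributes zero, after two integrations by parts. Since
\[
 \psi_+\psi_-=1-\frac{w}{2(1-4\nu^2)}+O(w^2),
\]
we obtain $\partial_q\E(0,\nu^2)=-1/\bigl(8(1-4\nu^2)\bigr)$.
\end{proof}

Define
\begin{equation}\label{eq:m}
 m(q)=\partial_u\E(q,0)=1-\frac q2+O(q^2),\qquad
 N(\zeta)=\frac{d}{d\zeta}\log m(e^{2\pi i\zeta}).
\end{equation}
Increase $t_0$ so that $m(e^{2\pi i\zeta})\ne0$ on $U=\{\im\zeta>t_0\}$.
Then $N$ is holomorphic on $U$ and satisfies \eqref{eq:N}.

\subsection{The trace of the twisting curve}
Since $\partial_u\E(0,u)=1$, there is a holomorphic function
$M(\tau,u)=\tau+O(q)$ with
\[
 \partial_\tau M=\partial_u\E(q,u),\qquad M(\tau+1,u)=M(\tau,u)+1 .
\]
We use the symplectic form to recover the remaining monodromy from $M$.
This is the principle behind the generating functions of Nekrasov, Rosly
and Shatashvili \cite{NRS}.

For a point of $\X$ with $x=2\cos2\pi\nu$, put
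\[
 \ell=e^{2\pi i\nu}y-z .
\]
The equation of $\X$ gives
$(e^{2\pi i\nu}y-z)(e^{-2\pi i\nu}y-z)=-x^2$. Thus $\ell$ has no zeros
for small $\nu$, and $\ell=\pm2i$ when $\nu=0$.

\begin{lemma}\label{lem:twist}
There are a constant $K\ne0$ and a holomorphic function $\ell_0(\nu)$,
with $\ell_0(0)=\pm2i$, such that at the point $\hol(\tau,\E(q,\nu^2))$,
\begin{equation}\label{eq:ell}
 \ell=\ell_0(\nu)\exp\bigl(K\nu M(\tau,\nu^2)\bigr)
\end{equation}
for all $\tau\in U$ and all small $\nu$.
\end{lemma}

\begin{proof}
On a level set of $x$, the equation of $\X$ gives
\[
 \frac{dy}{xy-2z}=\frac{dz}{2y-xz}
 =\frac{d\log\ell}{2i\sin2\pi\nu}.
\]
Since $dx=-4\pi\sin(2\pi\nu)\,d\nu$, it follows that
$\Omega=2\pi i\,d\nu\wedge d\log\ell$. By
Lemma~\ref{lem:accessory}\ref{it:symp}, the pullback of $\Omega$ to the
variables $(\tau,\nu)$ is also
$2C_2\nu\,\partial_u\E\,d\nu\wedge d\tau$. Therefore
$\partial_\tau\log\ell=K\nu\,\partial_\tau M$, where $K=C_2/(\pi i)$.
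So the holomorphic function $\ell\exp(-K\nu M)$ depends only on $\nu$.
\end{proof}

\begin{proposition}\label{prop:trace}
Let $B\Subset U$ and $B'\subset\C$ be disks. Let $p\to+\infty$ through a
sequence of integers, and let $\sigma_p:B'\to\LL$ be holomorphic. Suppose
that the maps
\[
 \rho_p(\zeta,\eta)=\rho(\zeta+p,\sigma_p(\eta))
\]
converge uniformly on $B\times B'$ to a bounded map
$(2,y_\infty,z_\infty)$ into $\X$. Put $u_p=u\circ\rho_p$. Then there are
nonzero constants $\lambda_p$ and $K'$ such that, locally uniformly,
\begin{equation}\label{eq:du}
 \lambda_p\,du_p\longrightarrow
 m(e^{2\pi i\zeta})\,d\zeta+K'\,dy_\infty .
\end{equation}
\end{proposition}

\begin{proof}
The element $a$ is loxodromic in a quasi-Fuchsian group, so $u_p$ has no
zeros. Choose a holomorphic square root $\nu_p$. It tends uniformly to
$0$. Write $\rho_p=(x_p,y_p,z_p)$. The equation of $\X$ gives
\[
 (y_p-z_p)^2=(x_p-2)y_pz_p-x_p^2=-4+O(\nu_p^2).
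\]
Hence $y_p-z_p=2i\delta+O(\nu_p^2)$, with a sign $\delta=\pm1$ that is
independent of $p$ for large $p$. Consequently, at $\rho_p$,
\[
 \ell=2i\delta\exp\bigl(\pi\delta\nu_py_p+O(\nu_p^2)\bigr).
\]
Also $\ell_0(\nu)=\pm2i\exp(c_0\nu+O(\nu^2))$ for a constant $c_0$.

By Lemma~\ref{lem:floquet}\ref{it:E2}, formula \eqref{eq:ell} applies to
$\rho_p$. Taking logarithms on the connected set $B\times B'$, we find an
integer $k_p$ with
\[
 K\nu_p\bigl(p+M(\zeta,u_p)\bigr)
 =\pi ik_p+\nu_p(\pi\delta y_p-c_0)+O(\nu_p^2).
\]
Put $Z_p=\pi ik_p/(K\nu_p)$. Dividing by $K\nu_p$ shows that
\begin{equation}\label{eq:Z}
 Z_p-p\longrightarrow M(\zeta,0)-\frac{\pi\delta y_\infty-c_0}{K}
\end{equation}
uniformly. In particular, $k_p\ne0$ for large $p$, and $Z_p/p\to1$.

All these functions are holomorphic, so we may differentiate
\eqref{eq:Z}. Thus $dZ_p$ converges locally uniformly to the right-hand
side of \eqref{eq:du}, with $K'=-\pi\delta/K$. Finally,
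$u_p=(\pi ik_p/K)^2Z_p^{-2}$, so $du_p$ is a nonzero constant times
$(Z_p/p)^{-3}\,dZ_p$. This proves \eqref{eq:du}.
\end{proof}

\subsection{The limit of the metric}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \ref{F:minsky} and Lemma~\ref{lem:floquet}\ref{it:E2}, the first
coordinate of $\rho(\infty,\sigma)$ is $2$ for every
$\sigma\in\overline\LL\setminus\{\infty\}$.

\emph{Twisting one side.}
Take disks $B\Subset U$ and $B'\Subset\LL$, and let $\sigma_p$ be the
inclusion of $B'$. By \ref{F:minsky}, the hypotheses of
Proposition~\ref{prop:trace} hold, with limit
\[
 \rho(\infty,\sigma)
 =\bigl(2,y_\infty(\sigma),y_\infty(\sigma)-2i\delta\bigr).
\]
This map is injective, so $y_\infty'$ has no zeros. By
Lemmas~\ref{lem:accessory}\ref{it:hE} and \ref{lem:floquet}\ref{it:E2},
\[
 h(\zeta+p,\sigma)
 =C_1\,\partial_u\E(e^{2\pi i\zeta},u_p)\,\partial_\sigma u_p .
\]
It follows from \eqref{eq:du} that
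\[
 \lambda_p\,h(\zeta+p,\sigma)\longrightarrow
 C_1K'\,m(e^{2\pi i\zeta})\,y_\infty'(\sigma).
\]
The limit has no zeros. Taking the logarithmic derivative in $\zeta$
proves \ref{it:one}.

\emph{Twisting both sides.}
Put $\xi=\gamma\infty$, and fix disks $B,B'\Subset U$ and any sequence of
pairs $p,p'\to+\infty$. By \ref{F:minsky}, the maps
\[
 \rho_{p,p'}(\zeta,\eta)=\rho\bigl(\zeta+p,\gamma(\eta+p')\bigr)
\]
converge uniformly to the constant $\rho(\infty,\xi)$.
Proposition~\ref{prop:trace}, with $dy_\infty=0$, gives constants
$\alpha_{p,p'}\neq0$ such that
\[
 \alpha_{p,p'}\,d(x_\infty\circ\rho_{p,p'})
 \longrightarrow m(e^{2\pi i\zeta})\,d\zeta .
\]
Here we used that $dx/du\to-4\pi^2$. By \eqref{eq:action},
\[
 x_\xi\circ\rho_{p,p'}
 =x_\infty\bigl(\rho(\eta+p',\gamma^{-1}(\zeta+p))\bigr).
\]
Since $\gamma^{-1}\infty\ne\infty$, the same argument applies with the
two variables exchanged. It gives constants $\beta_{p,p'}\neq0$ such that
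\[
 \beta_{p,p'}\,d(x_\xi\circ\rho_{p,p'})
 \longrightarrow m(e^{2\pi i\eta})\,d\eta .
\]
By \ref{F:trace}, near $\rho(\infty,\xi)$ we have
$\Omega=W\,dx_\infty\wedge dx_\xi$, where $W$ is holomorphic and has no
zeros. Hence \eqref{eq:h} yields
\[
 \alpha_{p,p'}\beta_{p,p'}\,h_{p,p'}\longrightarrow
 C_0\,W(\rho(\infty,\xi))\,m(e^{2\pi i\zeta})\,m(e^{2\pi i\eta}).
\]
Taking logarithmic differentials proves \ref{it:two}.
\end{proof}

\section{Integrality and transcendence}\label{sec:classification}

A mirror is a hyperbolic geodesic, and $j$ is real on it. So in
Theorem~\ref{thm:main}, condition \ref{it:mirror} implies the other three.
We first prove that \ref{it:teich} implies \ref{it:mirror}, and then that
each of \ref{it:tau} and \ref{it:j} implies \ref{it:teich}.

\subsection{Common geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:main},
\ref{it:teich}$\Rightarrow$\ref{it:mirror}]
By Corollary~\ref{cor:rational}, the Schwarz function of $c$ is a
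M\"obius map $R:\HH\to\LL$ with rational coefficients. It satisfies
\eqref{eq:geodesic} on all of $\HH$. It fixes at most two points of
$\Q\cup\{\infty\}$. After moving $c$ by an element of $\SL_2(\Z)$, we may
therefore assume that $R\infty\ne\infty$.

Choose $\gamma\in\GL_2(\Z)$ with $\det\gamma=-1$ and
$\gamma\infty=R\infty$. Then
\[
 \gamma^{-1}R(\zeta)=k\zeta+r,\qquad k\in\Q_{>0},\quad r\in\Q .
\]
Let $p\to+\infty$ through multiples of the denominator of $k$, and put
$p'=kp$. In the coordinates of Theorem~\ref{thm:limit}\ref{it:two}, the
graph of $R$ is the line $\eta=k\zeta+r$, independently of $p$. On this
line, \eqref{eq:geodesic} reads
\[
 \partial_\zeta\log h_{p,p'}=k\,\partial_\eta\log h_{p,p'} .
\]
Passing to the limit, we obtain
\[
 N(\zeta)=k\,N(k\zeta+r)
\]
whenever $\im\zeta$ is large. By \eqref{eq:N}, comparison of the rates of
decay gives $k=1$. Comparison of the leading coefficients then gives
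$e^{2\pi ir}=1$. Thus $r\in\Z$, and $R$ is represented by an integral
matrix of determinant $-1$. The line $\bar\tau=R\tau$ is a mirror.
\end{proof}

\subsection{Algebraic geodesics}

\begin{proof}[Proof of Theorem~\ref{thm:main},
\ref{it:tau}$\Rightarrow$\ref{it:teich} and
\ref{it:j}$\Rightarrow$\ref{it:teich}]
Let $\varphi$ be the Schwarz function of $c$. It is enough to extend
$\varphi$ to a holomorphic map $\HH\to\LL$. Indeed,
$\tau\mapsto\overline{\varphi(\tau)}$ is then an antiholomorphic self-map
of $\HH$ fixing $c$. Its square is the identity on $c$, and hence
everywhere. It is therefore a hyperbolic reflection, and $c$ lies in its
fixed geodesic.

Since $\HH$ is convex, it suffices to continue $\varphi$, with values in
$\LL$, along every Euclidean segment in $\HH$ starting at a fixed point
of $c$. Suppose that continuation along one such segment first fails at
$\tau_1\in\HH$.

Under \ref{it:tau}, the function $\varphi$ is algebraic in $\tau$. Under
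\ref{it:j}, the function $j(-\varphi)$ is algebraic in $j(\tau)$, because
$\overline{j(\tau)}=j(-\bar\tau)$. Accordingly $\varphi$, respectively
$j(-\varphi)$, has a limit in the Riemann sphere as $\tau\to\tau_1$ along
the segment. A finite limit of $j(-\varphi)$ forces $\varphi$ to have a
limit in $\LL$. There are thus three cases.

\emph{Case 1: $\varphi$ tends to a point $\sigma_1\in\LL$.}
The algebraic relation defines an analytic curve near
$(\tau_1,\sigma_1)$, and the graph of $\varphi$ ends in one of its
branches. Lemma~\ref{lem:regular}, applied to a parametrization of this
branch, continues $\varphi$ through $\tau_1$. This is a contradiction.

\emph{Case 2: \ref{it:tau} holds and $\varphi$ tends to a point of
$\R\cup\{\infty\}$.}
Parametrize the branch of the algebraic curve by
$s\mapsto(\tau(s),\sigma(s))$, with $\tau(0)=\tau_1$. Near $s=0$, the set
where $\sigma(s)\in\LL$ is a finite union of curvilinear sectors. The
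segment ends in one of them, and the geodesic equation holds throughout
that sector. On its boundary choose a small $s_2\ne0$ such that
$\xi=\sigma(s_2)$ is rational. Both $\tau'(s_2)$ and $\sigma'(s_2)$ are
nonzero.

Apply \eqref{eq:action} with an element of determinant $-1$ that sends
$\xi$ to $\infty$. Near $s_2$, the curve becomes the graph of a function
\[
 \varphi_1(\tau)=\sigma_2+\frac{A}{\tau}+O(\tau^{-2}),
 \qquad \sigma_2\in\LL,\quad A\ne0 .
\]
It is holomorphic at $\infty$ and satisfies \eqref{eq:geodesic} for all
$\tau\in\HH$ with $|\tau|$ large. Put $\tau=\zeta+p$ with $\zeta\in U$,
and let $p\to+\infty$. Both $\varphi_1''/\varphi_1'$ and $\varphi_1'$ tend
to zero, while $\partial_\sigma\log h$ stays bounded by
Lemma~\ref{lem:accessory}\ref{it:koebe}.
Theorem~\ref{thm:limit}\ref{it:one} now gives $N\equiv0$, contrary to
\eqref{eq:N}.

\emph{Case 3: \ref{it:j} holds and $j(-\varphi)\to\infty$.}
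Then $\varphi$ eventually stays in a single horoball. Choose
$\gamma\in\GL_2(\Z)$ of determinant $-1$ such that
$\chi=\gamma^{-1}\circ\varphi$ satisfies $\im\chi\to\infty$. Since
$j(\chi)=j(-\varphi)$, the function $e^{2\pi i\chi}$ is a convergent
Puiseux series in $\tau-\tau_1$, with leading exponent $\theta>0$.
Therefore
\begin{equation}\label{eq:chi}
 \chi'=\frac{\theta+o(1)}{2\pi i(\tau-\tau_1)},\qquad
 \frac{\chi''}{\chi'}=-\frac{1+o(1)}{\tau-\tau_1}.
\end{equation}

The symmetry $h(-\sigma,-\tau)=h(\tau,\sigma)$ and
Lemma~\ref{lem:accessory}\ref{it:koebe} give
$|\partial_\tau\log h|\leq3/\im\tau$. Write \eqref{eq:geodesic} in the
coordinates $(\tau,\eta)$, where $\sigma=\gamma\eta$, and apply
Lemma~\ref{lem:accessory}\ref{it:koebe} once more. We find
\[
 \left|\frac{\chi''}{\chi'}\right|
 \leq\frac{3}{\im\tau}+\frac{3|\chi'|}{\im\chi}
 =o\left(\frac1{|\tau-\tau_1|}\right).
\]
This contradicts \eqref{eq:chi}, and completes the proof of
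Theorem~\ref{thm:main}.
\end{proof}

\end{document}
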